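\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.1in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Approximation of convolutions by products\\ of few convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

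\begin{abstract}
We ask how many distinct factors are needed to approximate a convolution
product of $n$ probability distributions in total variation, if the given
factors need not be close to each other. For the generalized multinomial
distribution in dimension $d$ and accuracy $\eps$, we show that the
worst-case number, uniformly in $n$, is
\[\max_{\ell\in\NN}\min\Big\{\binom{d+\ell}{d},\,\eps^{-2/\ell}\Big\}\]
up to factors polynomial in $d$ and $\ln(1/\eps)$. The best earlier bound
was exponential in $d$. In a wide range of parameters, the number equals
$\exp((1+o(1))\sqrt{2\ln d\,\ln(1/\eps)})$. The same quantity governs the
metric entropy of the class of generalized multinomial distributions. We
also treat factors with bounded density ratios on an arbitrary measurable
Abelian group. Here $m$ convolution powers give the accuracy $m^{-1/2}$,
regardless of $n$ and of any dimension, and this rate is optimal up to a
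logarithmic factor. The proofs rest on a comparison lemma for two
convolution products, neither of which has identical factors.\medskip\\
\emph{Keywords:} Convolution powers, generalized multinomial distribution,
magic factor, metric entropy, moment matching, total variation
distance.\medskip\\
MSC 2020 Subject Classification: Primary 60F05; secondary 60G50, 62E17,
41A46.
\end{abstract}

\section{Introduction}
\subsection{Aim of the paper}
The distribution of a sum of $n$ independent random variables is a
convolution product $F_1\cdots F_n$, whose description grows with $n$.
Roos \cite{roo10} showed that, if the factors resemble each other, this
product is close to a single convolution power, with an error bound that
involves neither $n$ nor a dimension. Without resemblance, one power is not
enough. It is then natural to use a product
\begin{equation}\label{powers}
G_1^{n_1}\cdots G_m^{n_m},\qquad n_1+\dots+n_m=n,
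\end{equation}
of $m$ powers and to ask how large $m$ has to be.

For factors concentrated on $d+1$ points, it is known that $m$ can be
chosen independently of~$n$, but the available bound grows exponentially
with $d$. We determine the dependence of $m$ on the dimension and the
accuracy $\eps$ jointly, up to factors polynomial in $d$ and $\ln(1/\eps)$.
No condition is imposed on the $F_j$. It turns out that $m$ is polynomial
in $d$ for fixed $\eps$, and that for large $d$ it is governed by the
function $\exp(\sqrt{2\ln d\,\ln(1/\eps)})$, where the constant $2$ is
exact. The method also gives the metric entropy of these products to the
same precision, and a result for general groups in which no dimension
occurs.

Notation and earlier work are collected in the next two subsections. The
results are stated in Section~\ref{main}; the central formulas are
(\ref{mainm}), (\ref{asy}) and (\ref{free}). Section~\ref{examples}
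illustrates them, and Section~\ref{proofs} contains the proofs.

\subsection{Notation}
Let $\X$ be a measurable Abelian group, and let $\F$ and $\M$ be the sets
of probability distributions and of finite signed measures on $\X$.
Products and powers in $\M$ are convolutions. We write $I_x$ for the Dirac
measure at $x$ and put $I=I_0$. All distances are measured in the total
variation norm $\|\cdot\|$, so that $\|VW\|\le\|V\|\,\|W\|$ and
$\|F-G\|\le2$ for $F,G\in\F$. For $v\in\ZZ_+^d$, we use the multi-index
notation $|v|$, $v!$, $x^v$ and $\binom xv=\prod_r\binom{x_r}{v_r}$. The
letters $c$ and $C$ denote positive absolute constants, which may change
from place to place. Throughout,
\[d\in\NN,\qquad \eps\in(0,1/2],\qquad D=d+1,\qquad L=\ln(D/\eps)>1.\]

Let $S_d$ be the set of probability vectors $p=(p_0,\dots,p_d)$. Given
$H_0,\dots,H_d\in\F$, put $F_p=\sum_{r=0}^dp_rH_r$. We speak of the
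\emph{standard case} if $\X=\ZZ^d$, $H_0=I$ and $H_r=I_{e_r}$, where $e_r$
is the $r$th unit vector. Then
\[F_p=I+\ip p\Delta,\qquad\text{where}\quad \Delta_r=I_{e_r}-I,\quad
\ip px=\sum_{r=1}^dp_rx_r.\]
The set of all products $\prod_{j=1}^nF_{p_j}$, $(p_j\in S_d)$ in the
standard case is denoted by $\PP(n,d)$. Its elements are the generalized
multinomial, or Poisson multinomial, distributions. Let $\PP_m(n,d)$ be the
subset of products with at most $m$ distinct factors. We study two
quantities.
\begin{itemize}
\item $m_*(d,\eps)$ is the least $m$ such that, for every $n$, each element
of $\PP(n,d)$ is within distance $\eps$ of an element of $\PP_m(n,d)$.
\item $h(n,d,\eps)$ is the logarithm of the least cardinality of an
$\eps$-net of $\PP(n,d)$ contained in $\PP(n,d)$.
\end{itemize}

A difference $\prod_{j=1}^nF_{p_j}-\prod_{j=1}^nF_{q_j}$ is a homogeneous
polynomial in $H_0,\dots,H_d$. Its norm is at most the sum of the absolute
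values of the coefficients, with equality in the standard case. Hence upper
bounds in the standard case hold for arbitrary $\X$ and $H_r$. Moreover,
in the standard case the norm does not change if the indices $0,\dots,d$
are permuted.

\subsection{Known results}\label{known}
The approximation by one power was studied by Ehm \cite{ehm91} for $d=1$,
and by Loh \cite{loh92} and Roos \cite{roo01} for general $d$. On an
arbitrary group, Theorem~2.2 and Remark~2.1(d) of Roos \cite{roo10} give
\begin{equation}\label{roos}
\Big\|\prod_{j=1}^nF_j-\overline F^n\Big\|\le\frac{21.88}{n}\sum_{j=1}^n
\int\Big(\frac{\dd F_j}{\dd\overline F}-1\Big)^2\dd\overline F,
\qquad \overline F=\frac1n\sum_{j=1}^nF_j.
\end{equation}
The division by $n$ is the so-called magic factor. Related bounds in
$\chi^2$-divergence are due to Han and Niles-Weed \cite{hnw} and Liang and
Han \cite{lh}. All these results concern $m=1$, where the error cannot be
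made arbitrarily small.

Approximation with a prescribed accuracy has mainly been considered in
theoretical computer science. Daskalakis and Papadimitriou \cite{dp15}
constructed small nets for $d=1$ by matching moments. In that case,
$m_*(1,\eps)=O(\ln(1/\eps))$, see Diakonikolas, Kane and Stewart
\cite{dks16b}. In general dimension, the best bound we know is
\begin{equation}\label{dks}
m_*(d,\eps)\le\big(C(D+\ln(1/\eps))\big)^{D},
\end{equation}
obtained by the same authors \cite{dks16} with Fourier analysis and
algebraic geometry. Daskalakis, Kamath and Tzamos \cite{dkt15} approximated
an element of $\PP(n,d)$ by the convolution of a discretized normal law
with $(D/\eps)^{C}$ further factors. They obtained nets, not contained in
$\PP(n,d)$, of logarithmic cardinality
\begin{equation}\label{dkt}
D^2\ln n+\min\big\{(D/\eps)^{C},\;O(D^{5D}\ln^{D+2}(1/\eps))\big\}.
\end{equation}
For $d\ge2$, it was shown in \cite{dks16} that
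\begin{equation}\label{dks2}
h(n,d,\eps)\le CD^2\ln n+\ln(1/\eps)\,\big(CDL/\ln L\big)^{d},
\end{equation}
and that the dependence on $\eps$ is optimal if $d$ is fixed and
$\eps\to0$. Daskalakis, De, Kamath and Tzamos \cite{ddkt16} gave similar
bounds with a first term of order $D\ln n$. Thus each of the bounds
(\ref{dks})--(\ref{dks2}) is either exponential in $d$ or polynomial in
$1/\eps$, and the matching lower bounds require $\eps$ to be small in terms
of $d$.

\section{Main results}\label{main}
Our results are expressed in terms of
\begin{equation}\label{psi}
\Psi=\Psi(d,\eps)=\max_{\ell\in\NN}\,
\min\Big\{\binom{d+\ell}{d},\;\eps^{-2/\ell}\Big\}.
\end{equation}
The first entry counts the moments of order at most $\ell$. The second is,
roughly, the largest number of summands for which a change of one summand
in the $\ell$th order is still visible at accuracy~$\eps$.

\begin{theorem}\label{thm1}
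For all $d\in\NN$ and $\eps\in(0,1/2]$,
\begin{equation}\label{mainm}
\frac{c\,\Psi}{DL^5}\le m_*(d,\eps)\le CD^6L^2\,\Psi.
\end{equation}
Further, for $n\ge\Psi$,
\begin{equation}\label{mainh}
c\Big(\frac{\Psi}{DL^5}+\ln n\Big)\le h(n,d,\eps)\le
C\big(D^7L^2\,\Psi+D^3\ln n\big).
\end{equation}
The upper bound in \textup{(\ref{mainh})} holds for every $n\in\NN$.
\end{theorem}

\begin{corollary}\label{cor1}
\begin{itemize}
\item[\textup{(a)}] We always have
$m_*(d,\eps)\le CD^6L^2\exp\big(\sqrt{2\ln D\,\ln(1/\eps)}\big)$.
\item[\textup{(b)}] Let $d\to\infty$ and $\eps\to0$ in such a way that
$\ln(1/\eps)/\ln d\to\infty$ and $\ln\ln(1/\eps)/\ln d\to0$. Then
\begin{equation}\label{asy}
\ln m_*(d,\eps)\sim\sqrt{2\ln d\,\ln(1/\eps)}.
\end{equation}
The same holds for $\ln h(n,d,\eps)$, provided that $\Psi\le n\le\ee^\Psi$.
\end{itemize}
\end{corollary}

The upper bounds come from the following theorem, in which $\ell$ is the
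number of orders in which the approximation matches the given product.

\begin{theorem}\label{thm2}
Let $\ell$ be an integer with $2\le\ell\le3L$, and put
$N_\ell=\binom{d+\ell}{d}$ and $Y_\ell=(D^2/\eps)^{2/(\ell-1)}$. Then
\begin{align}
m_*(d,\eps)&\le CD^2\ell\,(Y_\ell+LN_\ell),\label{upm}\\
h(n,d,\eps)&\le CD^2\ell L\,(DY_\ell+N_\ell)+CD^3\ln n,
\qquad(n\in\NN).\label{uph}
\end{align}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] Since $\sqrt{2ab}\le a/(2\gamma)+\gamma b$,
Corollary~\ref{cor1}(a) gives
$m_*(d,\eps)\le CL^2D^{6+1/(2\gamma)}\eps^{-\gamma}$ for every $\gamma>0$.
So a polynomial dependence on the dimension is compatible with an
arbitrarily small power of $1/\eps$. The same applies to the entropy.
\item[(b)] In contrast to (\ref{roos}), a dimension factor cannot be
avoided: we have $m_*(d,\eps)\ge D$. Indeed, $H_0\cdots H_d$ is a point
mass in the standard case. A product of $D$ factors, two of which are
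equal, gives this point probability at most $1/2$, as one sees by
conditioning on the remaining summands.
\item[(c)] We do not determine the exact powers of $D$ and $L$ in
Theorem~\ref{thm1}. For fixed $d$ and $\eps\to0$, the bound (\ref{dks2}) is
sharper than (\ref{mainh}) by a power of $L$. The coefficient of $\ln n$ is
also smaller in \cite{dkt15,dks16,ddkt16}. What is new here is the joint
dependence on $d$ and $\eps$.
\end{itemize}
\end{remark}

If the factors have comparable densities, the dimension does disappear. In
the next theorem, they need not be mixtures of finitely many distributions,
and the right-hand side of (\ref{roos}) may be large.

\begin{theorem}\label{thm3}
\begin{itemize}
\item[\textup{(a)}] Let $\X$ be any measurable Abelian group,
$m,n\in\NN$, $\kappa\ge1$ and $G,F_1,\dots,F_n\in\F$ with
$\kappa^{-1}G\le F_j\le\kappa G$ for all $j$. Then there are distributions
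$G_1,\dots,G_m\ll G$ and $n_1,\dots,n_m\in\ZZ_+$ with sum $n$ such that
\begin{equation}\label{free}
\Big\|\prod_{j=1}^nF_j-\prod_{i=1}^mG_i^{n_i}\Big\|\le
\frac{C\kappa^8}{\sqrt m}.
\end{equation}
\item[\textup{(b)}] For every $m\in\NN$, there is an example with
$\kappa=2$ in which the left-hand side of \textup{(\ref{free})} is at least
$c/(\sqrt m\,\ln^2(2m))$ for all such $G_i$ and $n_i$.
\end{itemize}
\end{theorem}

Some restriction like $G_i\ll G$ is needed in part (b). Otherwise one could
take the whole product as one factor and $I$ for all others.

\section{Examples}\label{examples}
\begin{example}
Taking $\ell=3$ in (\ref{upm}), we get
\[m_*(d,\eps)\le C\big(D^5\ln(D/\eps)+D^4/\eps\big).\]
At fixed accuracy, $O(d^5\ln d)$ powers therefore suffice, whereas
(\ref{dks}) gives $d^{O(d)}$.
\end{example}

\begin{example}
Let $k\ge4$ be a fixed integer and $\eps=d^{-k^2/2}$. Use $\ell=k$ in
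(\ref{psi}) and $\ell=k+1$ in (\ref{upm}). As $d\to\infty$, this yields
\[d^{\,k-1-o(1)}\le m_*(d,d^{-k^2/2})\le d^{\,k+3+o(1)}.\]
So the exponent of the attainable accuracy is quadratic in the exponent of
the number of powers. The entropy bound (\ref{uph}) is also of the form
$d^{\,k+O(1)}+Cd^3\ln n$, while (\ref{dkt}) gives $d^{\,O(k^2)}+D^2\ln n$.
\end{example}

\begin{example}
Suppose that an unknown element of $\PP(n,d)$ is to be estimated from
independent observations. The minimum distance estimate over an $\eps$-net
of logarithmic cardinality $h$ has expected error at most $C\eps$, once
there are $(1+h)/\eps^2$ observations (see \cite[Chapter~7]{dl01}). By
(\ref{mainh}), it suffices to have
\[C\eps^{-2}\Big(D^7L^2\,\ee^{\sqrt{2\ln D\,\ln(1/\eps)}}+D^3\ln n\Big)\]
observations. The bounds in \cite{dkt15,dks16} are free of $n$, but they
are either exponential in $d$ or of the form $(D/\eps)^C$.
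\end{example}

\section{Proofs}\label{proofs}
Several ideas below have earlier sources. Grouping the factors by their
most likely value, setting aside influential factors and matching moments
are used in \cite{dp15,dkt15,dks16}. A trade-off between the variance and
the number of matched moments appears in Cheng, Diakonikolas and Stewart
\cite{cds17}, with losses exponential in $d$. We avoid such losses by
working in the Banach algebra $\M$, as in Le Cam \cite{lec60} and Roos
\cite{roo10}.

\subsection{Smoothness estimates}
A family $(p_j)_{j\in J}$ in $S_d$ is called \emph{anchored} if
$p_{j,r}\le2p_{j,0}$ for all $j$ and $r$. The case $k=1$ of the first lemma
is a standard estimate, cf.\ \cite{mr07}.

\begin{lemma}\label{sm1}
In the standard case, let $(p_j)_{j\in J}$ be anchored,
$\Pi=\prod_{j\in J}F_{p_j}$ and $\lambda_r=\sum_{j\in J}p_{j,r}$. Then, for
$v\in\ZZ_+^d$ with $|v|=k\ge1$,
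\[\|\Delta^v\Pi\|\le\prod_{r=1}^d\Big(\frac{8k}{1+\lambda_r}\Big)^{v_r/2}.\]
\end{lemma}
\begin{proof}
Let $k=1$ and $K_r=(I+I_{e_r})/2$. Since $F_{p_j}\ge p_{j,r}K_r$, we have
$\|\Delta_r\Pi\|\le\E\|\Delta_rK_r^Z\|$, where $Z$ is a sum of independent
indicators with means $p_{j,r}$. Now
\[\|\Delta_rK_r^z\|=2\binom{z}{\lfloor z/2\rfloor}2^{-z}\le
\frac2{\sqrt{z+1}},\qquad
\E\frac1{Z+1}=\int_0^1\prod_j(1-p_{j,r}y)\,\dd y\le
\int_0^1\ee^{-\lambda_ry}\,\dd y\le\frac2{1+\lambda_r}.\]
Jensen's inequality gives $\|\Delta_r\Pi\|^2\le8/(1+\lambda_r)$.

For general $k$, write $\Delta^v=\Delta_{r_1}\cdots\Delta_{r_k}$. We
distribute $J$ over sets $J_1,\dots,J_k$ by the round-robin rule: the sets
take turns cyclically, and $J_i$ takes a remaining index $j$ for which
$p_{j,r_i}$ is largest. Put $\mu_i=\sum_{j\in J_i}p_{j,r_i}$. At most $k-1$
indices are taken before the first turn of $J_i$. Each index taken by $J_i$
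has a value $p_{j,r_i}$ at least as large as that of each of the next
$k-1$ indices taken. Hence $\lambda_{r_i}\le k-1+k\mu_i$, that is,
$1+\mu_i\ge(1+\lambda_{r_i})/k$. Apply the case $k=1$ to each
$\Delta_{r_i}\prod_{j\in J_i}F_{p_j}$ and multiply.
\end{proof}

For the second estimate, let $G\in\F$, and let $\phi_1,\dots,\phi_b$ be
orthonormal in $L^2(G)$ with $\int\phi_r\,\dd G=0$. Let $U_r\in\M$ have
$G$-density $\phi_r$. For a monomial $f=x_{r_1}\cdots x_{r_k}$, let $T_f$
be the symmetrization of $\phi_{r_1}\otimes\dots\otimes\phi_{r_k}$ in
$L^2(G^{\otimes k})$, and extend this linearly to homogeneous polynomials
of degree $k$. Since symmetrization is an orthogonal projection, we have
$\|T_{fg}\|_2\le\|T_f\|_2\|T_g\|_2$. The following is a variant of
Lemmas~4.1 and~4.2 in \cite{roo10}.

\begin{lemma}\label{sm2}
Let $\gamma\in(0,1)$, and let $\Pi$ be a product of $n\ge1$ distributions,
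each of which is at least $\gamma G$. Then, for $f$ homogeneous of degree
$k\ge1$,
\[\|f(U)\Pi\|\le\Big(\frac k{\gamma n}\Big)^{k/2}\|T_f\|_2.\]
\end{lemma}
\begin{proof}
For $z\in\ZZ_+$, the measure $f(U)G^z$ is the image, under summation of the
coordinates, of the measure with $G^{\otimes(z+k)}$-density
\[\binom{z+k}k^{-1}\sum_{i_1<\dots<i_k}T_f(y_{i_1},\dots,y_{i_k}).\]
The summands are orthogonal, so
$\|f(U)G^z\|\le\binom{z+k}k^{-1/2}\|T_f\|_2$. Further,
$\|f(U)\Pi\|\le\E\|f(U)G^Z\|$, where $Z$ is binomial with parameters $n$
and $\gamma$. The identity
$\binom nz\binom{z+k}k^{-1}=\binom{n+k}{z+k}\binom{n+k}k^{-1}$ gives
\[\E\binom{Z+k}k^{-1}\le\gamma^{-k}\binom{n+k}k^{-1}\le
\Big(\frac k{\gamma n}\Big)^k,\]
and Jensen's inequality completes the proof.
\end{proof}

\subsection{A general lemma}
From now on, $\theta=2^{-13}$. Suppose that the homogeneous real
polynomials in $x_1,\dots,x_b$ of each degree carry a norm $[\,\cdot\,]$,
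such that $[1]=1$ and $[fg]\le[f][g]$. The estimate (\ref{crude}) in the
next proof follows the proof of Lemma~4.3 in \cite{roo10}. The additional
point is that, for two products with nearly equal power sums, the error
decays with the size $\tau$ of a \emph{single} factor.

\begin{lemma}\label{gen}
Let $U\in\M^b$ and $\Pi\in\F$ satisfy
\begin{equation}\label{hyp}
\|f(U)\Pi\|\le(16k)^{k/2}[f]
\end{equation}
for all $k\ge1$ and all homogeneous $f$ of degree $k$. Let $\tau>0$, and
let $M_1,\dots,M_s$ be linear forms with
\[\sum_jM_j=0,\qquad\sum_j[M_j]^2\le\theta,\qquad\max_j[M_j]^2\le\tau.\]
Let $M'_1,\dots,M'_s$ satisfy the same conditions, and put
$\Gamma_i=\sum_jM_j^i-\sum_j(M_j')^i$. Then, for $G\in\F$ and $\ell\ge2$,
\[\Big\|\Big(\prod_{j=1}^s(G+M_j(U))-\prod_{j=1}^s(G+M'_j(U))\Big)\Pi\Big\|
\le\Big(\frac{\ell\tau}\theta\Big)^{(\ell-1)/2}+\delta,\qquad
\delta=\frac1\theta\sum_{i=2}^\ell\frac{[\Gamma_i]}{i\,(2\sqrt\tau)^{i-2}}.\]
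\end{lemma}
\begin{proof}
Let $E=\prod_j(1+M_j)$ and $E'=\prod_j(1+M'_j)$, with homogeneous parts
$E_k$ and $E'_k$. Then $E_0=E_0'=1$ and $E_1=E_1'=0$, so the measure to be
estimated is $\sum_{k=2}^s(E_k-E'_k)(U)\,G^{s-k}\Pi$. By (\ref{hyp}), its
norm is at most
\begin{equation}\label{sum}
\sum_{k\ge2}(16k)^{k/2}[E_k-E'_k].
\end{equation}
Fix $k\ge2$ and put $R=\frac12\sqrt{k/\theta}$. For a formal power series
$A$ with homogeneous parts $A_i$, let $[A]_R=\sum_iR^i[A_i]$. The series
with $[A]_R<\infty$ form a commutative Banach algebra, and
$[E_k-E_k']\le R^{-k}[E-E']_R$.

Since $\sum_jM_j=0$, we have $E=\prod_j(1+M_j)\ee^{-M_j}$. The $j$th factor
has norm at most $g(R[M_j])$, where $g(y)=1+\sum_{i\ge2}(i-1)y^i/i!$. For
$y\ge0$, we have $g'(y)=y\ee^y\le2y\ee^{y^2}$ and therefore
$g(y)\le\ee^{y^2}$. It follows that $[E]_R\le\ee^{R^2\theta}=\ee^{k/4}$,
and likewise for $E'$. Thus
\begin{equation}\label{crude}
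[E-E']_R\le2\ee^{k/4}.
\end{equation}

Suppose now that $k\le\theta/\tau$, so that $R\sqrt\tau\le1/2$. Then
$E=\ee^A$ with $A=\sum_{i\ge2}\frac{(-1)^{i-1}}i\sum_jM_j^i$, and
$[A]_R\le R^2\theta=k/4$. The same holds for $E'=\ee^{A'}$. Hence
\[[E-E']_R\le\ee^{k/4}[A-A']_R=\ee^{k/4}\sum_{i\ge2}\frac{R^i[\Gamma_i]}i.\]
As $R^i\le\frac k{4\theta}(2\sqrt\tau)^{2-i}$, the terms with $i\le\ell$
have sum at most $k\delta$. For the others, we use
$[\Gamma_i]\le2\theta\tau^{(i-2)/2}$ and find that their sum is at most
$\frac k2\sum_{i>\ell}(R\sqrt\tau)^{i-2}\le k(R\sqrt\tau)^{\ell-1}$.
Consequently,
\begin{equation}\label{fine}
[E-E']_R\le\ee^{k/4}\,k\big(\delta+(k\tau/\theta)^{(\ell-1)/2}\big).
\end{equation}
If $k>\theta/\tau$, then (\ref{fine}) follows from (\ref{crude}). So it
holds for all $k\ge2$.

Finally, $(16k)^{k/2}R^{-k}\ee^{k/4}=(64\sqrt\ee\,\theta)^{k/2}\le\ee^{-2k}$
and $k^{(\ell-1)/2}\le\ell^{(\ell-1)/2}\ee^k$. Therefore (\ref{sum}) is at
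most $(\delta+(\ell\tau/\theta)^{(\ell-1)/2})\sum_{k\ge2}k\ee^{-k}$, and
the last sum is less than $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
We work in the standard case. To an anchored family $(p_j)_{j\in J}$, we
attach
\[\lambda_r=\sum_{j\in J}p_{j,r},\qquad w_r=\frac1{\sqrt{1+\lambda_r}},
\qquad t(p)=\sum_{r=1}^dp_rw_r^2,\qquad
\Big[\sum_vf_vx^v\Big]=\sum_v|f_v|\,w^v.\]
This norm is submultiplicative. The function $t$ is linear, and
\begin{equation}\label{lev}
\sum_{j\in J}t(p_j)\le d,\qquad [\ip px]^2\le t(p),\quad(p\in S_d),
\end{equation}
the latter by Cauchy's inequality.

Given $\sigma\in(0,\theta/8]$, we call $j$ \emph{heavy} if
$t(p_j)>\sigma$. There are at most $d/\sigma$ heavy indices. We divide the
other indices into \emph{blocks}, closing a block as soon as its sum of the
$t(p_j)$ exceeds $\theta/8$. There are at most $2^{16}D$ blocks, and each
has a sum of at most $\theta/4$. We call this a
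\emph{$\sigma$-decomposition}.

\begin{lemma}\label{rep}
Let $(p_j)_{j\in J}$ be anchored, and let $B\subseteq J$ be non-empty with
$\sum_{j\in B}t(p_j)\le\theta/4$. Let $q_j\in S_d$, $(j\in B)$ satisfy
$\sum_{j\in B}q_j=\sum_{j\in B}p_j=|B|\,\overline p$, and assume that
$t(p_j),t(q_j)\le\sigma$ for $j\in B$. Define $\Gamma_i$ by means of
$M_j=\ip{p_j-\overline p}x$ and $M_j'=\ip{q_j-\overline p}x$. Then, for
$\ell\ge2$, replacing $p_j$ by $q_j$ for $j\in B$ changes
$\prod_{j\in J}F_{p_j}$ by at most
\begin{equation}\label{repb}
\Big(\frac{4\ell\sigma}\theta\Big)^{(\ell-1)/2}+
\frac1\theta\sum_{i=2}^\ell\frac{[\Gamma_i]}{i\,(4\sqrt\sigma)^{i-2}}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Pi=\prod_{j\in J\setminus B}F_{p_j}$. Since
$\sum_{j\in B}p_{j,r}\le(1+\lambda_r)\theta/4$, we have
$1+\sum_{j\in J\setminus B}p_{j,r}\ge(1+\lambda_r)/2$. So Lemma~\ref{sm1}
gives (\ref{hyp}) with $U=\Delta$. By (\ref{lev}),
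$[M_j]^2\le2t(p_j)+2t(\overline p)$. By linearity of $t$, it follows that
$\max_j[M_j]^2\le4\sigma$ and $\sum_j[M_j]^2\le\theta$, and likewise for
the $M_j'$. Apply Lemma~\ref{gen} with $G=F_{\overline p}$ and
$\tau=4\sigma$.
\end{proof}

If the $q_j$ are anchored, then the new family is anchored and has the same
$\lambda_r$, hence the same $w$, $t$ and $[\,\cdot\,]$. So the blocks can
be replaced one after another, and the errors add up. We first use this to
move all factors to a grid whose mesh does not depend on their number.

\begin{lemma}\label{round}
Let $Q\ge2^{32}D^2$ be an integer, and let $p_j\in S_d$, $(j\in J)$ satisfy
$p_{j,r}\le p_{j,0}$ for all $j$ and $r$. Then there is an anchored family
$q_j\in S_d\cap Q^{-1}\ZZ^D$, $(j\in J)$ with
\[\Big\|\prod_{j\in J}F_{p_j}-\prod_{j\in J}F_{q_j}\Big\|\le CD^2Q^{-1/4}.\]
\end{lemma}
\begin{proof}
We specify coordinates $1,\dots,d$ only, coordinate $0$ being determined by
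normalization. If these coordinates of $q$ are non-negative and within
$1/Q$ of those of $p_j$, then $q\in S_d$ and $q$ is anchored. Indeed,
$p_{j,0}\ge1/D$ implies $q_r\le p_{j,0}+1/Q\le2(p_{j,0}-d/Q)\le2q_0$. All
vectors constructed below are of this kind.

Take a $\sigma$-decomposition with $\sigma=Q^{-1/2}$. In a block, numbered
$1,\dots,s$, put $a_{j,r}=\sum_{i\le j}p_{i,r}$ and
\[q_{j,r}=\frac{\lfloor Qa_{j,r}\rfloor-\lfloor Qa_{j-1,r}\rfloor}Q,
\quad(j<s),\qquad q_{s,r}=a_{s,r}-\frac{\lfloor Qa_{s-1,r}\rfloor}Q.\]
The block sum is preserved, $|q_{j,r}-p_{j,r}|\le1/Q$, and
$t(q_j)\le\sigma+d/Q\le2\sigma$. Moreover,
\[\sum_j[M_j-M_j']^2\le d\sum_j\sum_{r=1}^d(p_{j,r}-q_{j,r})^2w_r^2
\le\frac dQ\sum_j\big(t(p_j)+t(q_j)\big)\le\frac{d\theta}{2Q}.\]
Hence
$[\Gamma_2]\le\sum_j[M_j-M_j']([M_j]+[M_j'])\le2\theta\sqrt{d/Q}$. By
Lemma~\ref{rep} with $\ell=2$ and $2\sigma$ in place of $\sigma$, each
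block contributes an error of at most $CQ^{-1/4}+\sqrt{d/Q}$.

After all blocks have been replaced, only the heavy vectors and the last
vector of each block may lie off the grid. We round their coordinates
$1,\dots,d$ down, which keeps them within $1/Q$ of the original values.
This costs at most $(d\sqrt Q+2^{16}D)\,2d/Q$. Adding the errors gives the
assertion.
\end{proof}

We also need the integer Carath\'eodory theorem of Eisenbrand and Shmonin
\cite[Theorem~1]{es06}: \emph{if $X\subset\ZZ^N$ is finite and all entries
of its elements are at most $M\ge1$ in absolute value, then every
non-negative integer combination of elements of $X$ is also a non-negative
integer combination of at most $2N\log_2(4NM)$ elements of $X$.}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let an element of $\PP(n,d)$ be given. We divide its factors into $D$
classes according to an index $r$ at which $p_{j,r}$ is largest. Each class
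will be replaced by a family of the same size. The errors of the classes
add up, and within a class we may permute the indices so that the largest
coordinate is the $0$th. Apply Lemma~\ref{round} to each class with
$Q=\lceil C'(D^3/\eps)^4\rceil$. For a sufficiently large absolute constant
$C'$, the total error is at most $\eps/2$. Note that $\ln Q\le CL$.

Each class is now an anchored family on the grid, which we again denote by
$(p_j)$. Take a $\sigma$-decomposition of each, where
\[\eps'=\frac{2^{-18}\eps}{D^2},\qquad
\sigma=\frac\theta{8\ell}\,(\eps')^{2/(\ell-1)}.\]
Then $1/\sigma\le C\ell Y_\ell$, and the first term in (\ref{repb}) is at
most $\eps'$. There are at most $2^{16}D^2$ blocks in all. So the further
error is at most $\eps/2$, as long as the second term in (\ref{repb}) is at
most $\eps'$ for each block.

\emph{Proof of} (\ref{upm}). In a block $B$, consider the vectors
\[\Big(\prod_{r=1}^d(Qp_{j,r})^{v_r}\Big)_{|v|\le\ell}\in\ZZ^{N_\ell},
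\qquad(j\in B).\]
Their entries are at most $Q^\ell$, and the entry for $v=0$ is $1$. Apply
the theorem of Eisenbrand and Shmonin to their sum. We obtain a family
$(q_j)_{j\in B}$ of the same size, taking its values among the $p_j$,
$(j\in B)$, with the same power sums up to order $\ell$. As
$N_\ell\le D^\ell$, it takes at most
$2N_\ell\log_2(4N_\ell Q^\ell)\le C\ell LN_\ell$ distinct values. The
$q_j$ are anchored and satisfy $t(q_j)\le\sigma$. By the binomial theorem,
$\Gamma_i=0$ for $i\le\ell$. We replace all blocks in this way and keep the
heavy factors. The resulting product is within $\eps$ of the given one, and
its number of distinct factors is at most
\[Dd/\sigma+2^{16}D^2\cdot C\ell LN_\ell\le CD^2\ell\,(Y_\ell+LN_\ell).\]

\emph{Proof of} (\ref{uph}). Put
$\rho=\eps'\theta\sigma^{\ell/2}/(\ell N_\ell)$. Since $\ell\le3L$, we have
$\ln(1/\rho)\le C\ell L$. For each class, we record the list of heavy
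vectors. For each block $B$, we record
\begin{itemize}
\item[(i)] its size and the sum $\sum_{j\in B}p_j$;
\item[(ii)] for $2\le|v|\le\ell$, the product of $w^v$ and the coefficient
of $x^v$ in $\sum_{j\in B}M_j^{|v|}$, rounded down to a multiple of $\rho$.
\end{itemize}
Before rounding, the numbers in (ii) lie in $[-\theta,\theta]$, because
$\sum_j[M_j]^2\le\theta$. Hence the logarithm of the number of possible
records is at most
\[CD\cdot\frac d\sigma\cdot d\ln(Q+1)
+CD^2\big(D\ln(nQ+1)+N_\ell\ln(3/\rho)\big),\]
which is bounded by the right-hand side of (\ref{uph}).

If two families have the same record, then corresponding classes have the
same $\lambda_r$, and corresponding blocks satisfy
$[\Gamma_i]\le N_\ell\rho$ for $2\le i\le\ell$. The second term in
(\ref{repb}) is then at most
$\theta^{-1}\ell\sigma^{-\ell/2}N_\ell\rho=\eps'$. So the two products are
within $\eps/2$ of each other. Choosing one product for each record that
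occurs, we obtain an $\eps$-net.
\end{proof}

\subsection{Remaining proofs}
The lower bounds use the following consequence of H\"older's inequality.
For $P,P'\in\F$, a measurable function $T$ and $q>1$,
\begin{equation}\label{holder}
\Big|\int T\,\dd(P-P')\Big|\le2\,\|P-P'\|^{1-1/q}
\max\big\{\|T\|_{L^q(P)},\|T\|_{L^q(P')}\big\}.
\end{equation}
Families of products with distinct low-order moments were used for lower
bounds in \cite{dks16,ddkt16}. In the next lemma, we test with centered
monomials. This costs only a factor $\sqrt N$ for each order, which is what
makes the constant in (\ref{asy}) exact.

\begin{lemma}\label{sep}
There is an absolute constant $c_0>0$ with the following property. Let
$\ell\ge2$, and let $\Omega$ be a set of $N$ non-zero vectors
$\alpha\in\ZZ_+^d$ with $|\alpha|\le\ell$, where
$1\le N\le c_0\,\eps^{-2/\ell}/(\ell^3L)$. Then the distributions
\[P_A=\prod_{\alpha\in A}\Big(I+\frac{\ip\alpha\Delta}\ell\Big)\in\PP(N,d),
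\qquad(A\subseteq\Omega)\]
have mutual distances greater than $4\eps$.
\end{lemma}
\begin{proof}
We have $P_A\in\PP(N,d)$, since factors $I$ may be added. Let $A\ne A'$ and
$V=P_A-P_{A'}$. Choose $\beta$ in the symmetric difference of $A$ and $A'$
with $|\beta|$ maximal. The polynomial $\binom x\beta$ has degree at most
$\ell$ and no constant term. It equals $1$ at $\beta$ and vanishes at all
other points of the symmetric difference. So there is a $v$ with
$1\le|v|\le\ell$ for which the integer
\[z_v=\sum_{\alpha\in A}\alpha^v-\sum_{\alpha\in A'}\alpha^v\]
is not zero. Choose such a $v$ with $k=|v|$ minimal.

The factorial moment generating function of $P_A$ is
$\prod_{\alpha\in A}(1+\ip\alpha y/\ell)$. Comparing the logarithms of this
function for $A$ and $A'$, we get, as $y\to0$,
\[\int\prod_{r=1}^d(1+y_r)^{x_r}\,\dd V(x)=\frac{(-1)^{k-1}}{k\ell^k}
\sum_{|u|=k}\frac{k!}{u!}z_uy^u+O(|y|^{k+1}).\]
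Thus $V$ annihilates all polynomials of degree less than $k$. For every
$\mu\in\RR^d$, it follows that
\begin{equation}\label{mom}
\Big|\int(x-\mu)^v\,\dd V\Big|=v!\,\Big|\int\binom xv\,\dd V\Big|
=\frac{(k-1)!\,|z_v|}{\ell^k}\ge\ell^{-k}.
\end{equation}

Suppose that $\|V\|\le4\eps$. If $k=1$, then (\ref{mom}) with $\mu=0$ gives
$1\le4\ell N\eps$. If $k\ge2$, then $P_A$ and $P_{A'}$ have a common mean
$\mu$. Under both, each coordinate is a sum of at most $N$ independent
indicators. By Hoeffding's and H\"older's inequalities, $(x-\mu)^v$ has
$L^q$-norm at most $(CkqN)^{k/2}$. Apply (\ref{holder}) with
$q=1+\ln(1/\eps)\le2L$, for which $\|V\|^{1-1/q}\le4\ee\eps$. In either
case, we arrive at $1\le\eps\,(C\ell^3LN)^{\ell/2}$. This is impossible if
$c_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\ell_*$ be the least $\ell\in\NN$ with
$\binom{d+\ell}d\ge\eps^{-2/\ell}$. This inequality holds whenever
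$\ell\ge\max\{2,2\ln(1/\eps)\}$, so $\ell_*\le2L$. By monotonicity, the
maximum in (\ref{psi}) is attained at some $\ell\le\ell_*$. Further,
$\Psi\ge\eps^{-2/\ell_*}$ and $\Psi\ge\binom{d+\ell_*-1}d$.

For the upper bounds, apply Theorem~\ref{thm2} with $\ell=\ell_*+1\le3L$.
Here $Y_\ell\le D^4\Psi$ and
$N_\ell\le D^2\binom{d+\ell_*-1}d\le D^2\Psi$, as required.

For the lower bounds, note first that $m_*(d,\eps)\ge1$ and
$h(n,d,\eps)\ge\ln(n+1)$, since $\PP(n,d)$ contains $n+1$ point masses. Let
$\ell\le2L$ attain the maximum in (\ref{psi}), and put
$N=\lfloor c_1\Psi/L^4\rfloor$ with $c_1=\min\{c_0/8,1/2\}$. If $\ell=1$,
then $\Psi\le D$, and the assertions follow from the bounds just noted. The
same is true if $N=0$.

Otherwise, $N\ge c\Psi/L^4$ and $N\le\binom{d+\ell}d-1$, and
Lemma~\ref{sep} applies. It gives $2^N$ elements of $\PP(N,d)$ with mutual
distances greater than $4\eps$. Hence $h(n,d,\eps)\ge N\ln2$ for $n\ge N$,
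which completes the proof of (\ref{mainh}).

Let $m=m_*(d,\eps)$. Each of these $2^N$ distributions is within $\eps$ of
an element of $\PP_m(N,d)$. Rounding coordinates $1,\dots,d$ of its factors
down to multiples of $1/Q$, where $Q=\lceil2dN/\eps\rceil$, changes that
element by at most $\eps$. The $2^N$ rounded products are distinct.
Counting multiplicities and grid points, we get
\[2^N\le\big((N+1)(Q+1)^d\big)^m.\]
Since $N\le\Psi\le1/\eps$, this yields $N\le CmDL$ and thus (\ref{mainm}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Put $a=\ln D$ and $b=\ln(1/\eps)$. We have
$(D/\ell)^\ell\le\binom{d+\ell}d\le D^\ell$. Since
$\min\{\ell a,2b/\ell\}\le\sqrt{2ab}$, it follows that
$\ln\Psi\le\sqrt{2ab}$, which gives (a). In the situation of (b), take
$\ell=\lfloor\sqrt{2b/a}\rfloor$. Then $\ell\to\infty$, $\ln\ell=o(a)$ and
$2b/\ell\ge\ell a$. Hence
$\ln\Psi\ge\ell(a-\ln\ell)=(1-o(1))\sqrt{2ab}$. As
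$\ln(DL)=o(\sqrt{ab})$, the assertion follows from Theorem~\ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}\textup{(a)}]
We may assume that $n>m$. We may also assume that $m\ge C_0\kappa^{15}$ for
a large absolute constant $C_0$, since otherwise the right-hand side of
(\ref{free}) can be made at least $2$. Put
\[K=\lceil3\kappa^4/\theta\rceil,\qquad s=\lfloor m/(2K)\rfloor,\qquad
u=\lfloor n/(Ks)\rfloor.\]
Then $s\ge8\kappa^{11}$, $s\ge m/(4K)$ and $u\ge1$. Form $K$ disjoint
blocks of $su$ indices each. Fewer than $Ks$ factors are left over, and we
keep them. Each block will be replaced by $s$ powers with exponent~$u$, so
at most $2Ks\le m$ distinct factors remain.

Let $f_j$ be a $G$-density of $F_j$ with values in $[1/\kappa,\kappa]$.
Then $\|f_j\|_2^2\le\kappa$. Fix a block $B$, and let $\overline f$ be the
mean of the $f_j$, $(j\in B)$. Following Maurey's empirical method
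\cite{pis81}, draw $j_1,\dots,j_s$ independently and uniformly from $B$,
and put $\widehat f=s^{-1}\sum_if_{j_i}$. The two differences in the next
display have expected squared norms at most $\kappa/s$ and $\kappa^2/s$.
So there is an outcome with
\begin{equation}\label{maurey}
\|\widehat f-\overline f\|_2\le\sqrt{2\kappa/s},\qquad
\Big\|\frac1s\sum_{i=1}^sf_{j_i}^{\otimes2}-
\frac1{su}\sum_{j\in B}f_j^{\otimes2}\Big\|_2\le\kappa\sqrt{2/s}.
\end{equation}
To restore the mean exactly, we set
\[\widetilde f_i=f_{j_i}\overline f/\widehat f,\qquad
g_i=\widetilde f_i-\int(\widetilde f_i-f_{j_i})\,\dd G.\]
Then $\widetilde f_i\ge\kappa^{-3}$ and
$\|\widetilde f_i-f_{j_i}\|_2\le\zeta:=\kappa^2\sqrt{2\kappa/s}\le
\kappa^{-3}/2$. Hence the $g_i$ are probability densities with
\[g_i\ge\kappa^{-3}/2,\qquad\frac1s\sum_ig_i=\overline f,\qquad
\|g_i-f_{j_i}\|_2\le\zeta,\qquad\|g_i\|_2\le2\sqrt\kappa.\]
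In particular,
$\|g_i^{\otimes2}-f_{j_i}^{\otimes2}\|_2\le3\sqrt\kappa\,\zeta$. Together
with (\ref{maurey}), this gives
\begin{equation}\label{cov}
\Big\|\sum_{j\in B}f_j^{\otimes2}-u\sum_{i=1}^sg_i^{\otimes2}\Big\|_2
\le su\,\frac{6\kappa^3}{\sqrt s}.
\end{equation}

We replace the factors in $B$ by $u$ copies of each of the distributions
with densities $g_i$, and we do so for one block after another. At each
step, the product $\Pi$ of the factors outside $B$ has at least $n/2$
factors, all of which are at least $\kappa^{-3}G/2$. Let
$\phi_1,\dots,\phi_b$ be an orthonormal basis of the span of the functions
$f_j-\overline f$ and $g_i-\overline f$. By Lemma~\ref{sm2}, condition
(\ref{hyp}) holds for the norm
\[[f]=\Big(\frac{\kappa^3}{4n}\Big)^{k/2}\|T_f\|_2,\qquad(k=\deg f).\]
Let $M_j$ and $M_j'$ be the linear forms corresponding to the functions
$f_j-\overline f$ and $g_i-\overline f$, the latter repeated $u$ times.
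Each of the two families sums to zero. The functions have $L^2$-norm at
most $3\sqrt\kappa$, so we can take $\tau=3\kappa^4/n$, and then
$su\tau\le\theta$. Since the means agree, $T_{\Gamma_2}$ is the tensor in
(\ref{cov}). We apply Lemma~\ref{gen} with $\ell=2$, centering at the
distribution with density $\overline f$. The total error is at most
\[K\sqrt{\frac{2\tau}\theta}+\frac K{2\theta}\cdot\frac{\kappa^3}{4n}\cdot
su\,\frac{6\kappa^3}{\sqrt s}\le\frac{C\kappa^6}{\sqrt n}+
\frac{C\kappa^6}{\sqrt s}\le\frac{C\kappa^8}{\sqrt m}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}\textup{(b)}]
Let $n$ be a power of two with $4m\le n<8m$, and let
$o_1,\dots,o_n\in\{-1,1\}^n$ be the rows of a Hadamard matrix. Take
$\X=\ZZ^{2n}$ with unit vectors labelled $(r,\pm)$, $(r=1,\dots,n)$. Let
$G$ be uniform on these vectors, and let $F_j$ give mass
$(1\pm o_{j,r}/2)/(2n)$ to $(r,\pm)$. Then $G/2\le F_j\le2G$. Put
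$P=\prod_jF_j$, and let $P'=\prod_iG_i^{n_i}$ be any admissible product. We
may assume that $\|P-P'\|\le1/4$.

Define $\phi(r,\pm)=\pm e_r\in\RR^n$, so that
$\int\phi\,\dd F_j=o_j/(2n)$. Let $A$ be the orthogonal projection onto the
orthogonal complement of the vectors $\int\phi\,\dd G_i$,
$(i=1,\dots,m)$ and $\sum_jo_j$. Its rank is at least $n/2$. Let
$\xi_1,\dots,\xi_n$ be the independent summands of $P$ or of $P'$, and put
\[\eta_j=A\phi(\xi_j),\qquad\mu_j=\E\eta_j,\qquad
T=\sum_{j\ne l}\ip{\eta_j}{\eta_l}.\]
Being symmetric in the $\xi_j$, the statistic $T$ is a function of their
sum. For $P'$, all $\mu_j$ vanish, and $\E T=0$. For $P$, we have
$\sum_j\mu_j=0$ and $|\mu_j|\le1/(2\sqrt n)$. As $\sum_jo_jo_j^\top$ is $n$
times the identity matrix,
\[\E T=-\sum_j|\mu_j|^2=-\frac{\operatorname{tr}A}{4n}\in
\Big[-\frac14,-\frac18\Big].\]

We next bound the moments of $T$. Let $\lambda_r$ be the expected number of
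summands equal to $(r,+)$ or $(r,-)$. For $P$, we have $\lambda_r=1$, and
there is no such summand with probability $(1-1/n)^n\ge1/4$. For $P'$, this
probability is therefore at least $1/8$. It is also at most
$\ee^{-\lambda_r}$, so $\lambda_r\le3$. In both cases, the vectors
$\widetilde\eta_j=\eta_j-\mu_j$ satisfy
\[|\widetilde\eta_j|\le2,\qquad
\sum_j\E\ip{\widetilde\eta_j}y^2\le\sum_r\lambda_r(Ay)_r^2\le3|y|^2,
\quad(y\in\RR^n).\]
Let $q\ge2$. Conditioning on $\widetilde\eta_j$ and using Bernstein's
inequality, we see that the martingale differences
$Z_j=\sum_{l<j}\ip{\widetilde\eta_l}{\widetilde\eta_j}$ satisfy
$\|Z_j\|_q\le Cq$. Burkholder's inequality \cite{bur88} gives
\[\Big\|\sum_jZ_j\Big\|_q\le(q-1)\Big\|\Big(\sum_jZ_j^2\Big)^{1/2}\Big\|_q
\le Cq^2\sqrt n.\]
Further, $T=2\sum_jZ_j-2\sum_j\ip{\widetilde\eta_j}{\mu_j}+\E T$, and the
middle term is at most $2\sqrt n$ in absolute value. So
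$\|T\|_q\le Cq^2\sqrt n$ under both $P$ and $P'$. Now (\ref{holder}) yields
\[\frac18\le Cq^2\sqrt n\,\|P-P'\|^{1-1/q}.\]
With $q=2\ln n$, we obtain $\|P-P'\|\ge c/(\sqrt n\,\ln^2n)$. Since
$n<8m$, the proof is complete.
\end{proof}

\end{document}
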